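\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbf p}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}

\title{Cup and Cap Kernel Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cup and cap products have recently entered Topological Deep Learning as a way to move features across several dimensions in one layer. However, this does not show that they compute anything that boundary operators cannot compute with more layers. Here we apply the two products to kernels, that is, to features on pairs of simplices. The resulting Cup and Cap Kernel Network (CCKN) is deterministic and invariant under relabelling. We prove that, in every dimension, it computes the dimensions of all products of real cohomology groups and of their annihilators, and hence the cup-length. We then construct two clique complexes whose cup products have ranks $9$ and $8$. A CCKN with a single cup layer separates them. No boundary-based network on simplices or on pairs of simplices does so at any depth, even with all Hodge spectral projectors as inputs, and neither does the Cup and Cap Topological Neural Network. The CCKN is thus strictly more expressive than the folklore 2-Weisfeiler--Leman test on the oriented Hasse diagram, at the same order of cost per layer.
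\end{abstract}

\section{Introduction}

Topological Deep Learning (TDL) aims to use the shape of relational data when making predictions \citep{papamarkou}. Most simplicial neural networks access this shape through boundary operators and Hodge Laplacians \citep{ebli,bodnar}. These operators count the holes of a complex. The way in which holes combine is described instead by the cup product, which distinguishes, for example, a torus from a sphere with two circles attached \citep{hatcher}. Recently, \citet{ccnn} introduced the Cup and Cap Topological Neural Network (CCNN). They showed that it takes node features to triangles and back within one layer, and found it competitive on benchmarks. Their comparison with boundary operators concerns a single layer, and leaves open whether an advantage remains once depth is unrestricted.

\medskip\noindent{\bf Main contributions of the paper}\\
We strengthen this single-layer advantage to a separation at all depths. To this end we introduce the Cup and Cap Kernel Network (CCKN), and prove that it computes the dimensions of all products of cohomology groups and of their annihilators, with explicit weights and depth (Theorem~\ref{thm:upper}). We also prove that the simplest of these numbers, the rank of $H^1\otimes H^1\to H^2$, cannot be computed by the CCNN or by any boundary-based network on pairs of simplices (Theorem~\ref{thm:lower}). Our results concern expressive power. We report no experiments and make no claim about benchmark accuracy.

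\section{Background}

\subsection{Cochains and harmonic projectors}
Let $\K$ be a simplicial complex of dimension at most $d$, with $N_q$ simplices of dimension $q$ and at most $N$ simplices in total. We take $1\le d<N$. Unlike \citet{ccnn}, we use alternating cochains, which change sign with the orientation of a simplex. After choosing reference orientations, we identify both $q$-chains and $q$-cochains with $\R^{N_q}$.

We write $\m B_q$ for the boundary matrices, $\m L_q=\m B_q^\top\m B_q+\m B_{q+1}\m B_{q+1}^\top$ for the Hodge Laplacians, and $\m P_q$ for the orthogonal projector onto the space $\ker\m L_q$ of harmonic cochains. If $a$ is a cocycle, then $\m P_qa$ is the unique harmonic representative of its class $[a]\in H^q=H^q(\K;\R)$ \citep{eckmann}. In particular, the Betti number is $\beta_q=\tr\m P_q$.

\subsection{The cup and cap products}
For a $p$-cochain $a$, a $q$-cochain $b$ and $n=p+q$, we use the antisymmetrised cup product \citep[see][]{wilson}
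\begin{equation}\label{eq:cup}
(a\smile b)_{[i_0,\dots,i_n]}=\frac1{(n+1)!}\sum_{\pi}\sgn(\pi)\,
a_{[i_{\pi(0)},\dots,i_{\pi(p)}]}\,b_{[i_{\pi(p)},\dots,i_{\pi(n)}]},
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. This is the average, over all total orders of the nodes, of the usual front-face/back-face products. Each of those induces the cup product in cohomology \citep{munkres}. Hence, if $a$ and $b$ are cocycles, $a\smile b$ is a cocycle representing $[a][b]$. The cap product of $a$ with an $n$-chain $z$ is the $q$-chain defined by
\begin{equation}\label{eq:cap}
\langle a\frown z,b\rangle=\langle z,a\smile b\rangle\qquad\text{for all }b.
\end{equation}
We write $(a\smile b)_\sigma=\sum_{\phi,\psi}\mu^\sigma_{\phi\psi}a_\phi b_\psi$. For each $\sigma$, at most $(d+1)2^d$ of these coefficients are non-zero, and $\sum_{\phi,\psi}|\mu^\sigma_{\phi\psi}|\le1$.

\subsection{Invariants of the cohomology ring}
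A \emph{word} is a sequence $\p=(p_1,\dots,p_r)$ of non-negative integers with $1\le r\le d$ and sum $n\le d$. We define
\[
H^\p=\operatorname{span}\{x_1\cdots x_r:x_j\in H^{p_j}\}\subseteq H^n,\qquad
\Ann^q(\p)=\{y\in H^q:xy=0\text{ for all }x\in H^\p\}.
\]
We only consider $q\le d-n$, since otherwise $\Ann^q(\p)=H^q$. Words of length one give the Betti numbers, and $\dim H^{(1,1)}$ is the rank of $H^1\otimes H^1\to H^2$. The \emph{cup-length} is the greatest length of a word with positive entries and $H^\p\ne0$.

\section{Existing Networks and Their Expressive Power}\label{sec:existing}

\citet{bodnar} analyse simplicial message passing through a Weisfeiler--Leman (WL) test. \citet{eitan} show that higher-order message passing cannot determine homology. They propose multi-cellular networks, which become fully expressive at high tensor order, and a scalable version built from expressive graph layers on pairs of cells. \citet{akbari} study a hierarchy of tests on $k$-tuples of cells costing $O(N^{k+2})$ per round, while \citet{desantis} identify graphs embedded in oriented surfaces when the rotation system is supplied. \citet{khilar} uses a cup-product layer to learn gauge-invariant observables of input cochains.

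Outside neural networks, cup products can be computed from explicit bases of cocycles \citep{contessoto,dey} or of harmonic forms \citep{jones}. Strongly isospectral manifolds can have different cohomology rings \citep{lauret,tenie}. Equal spectra, however, do not prevent a network from separating two complexes, so we will need a stronger form of indistinguishability.

We compare against the following class. Let $\Omega=\{\pm\sigma:\sigma\in\K\}$ be the set of oriented simplices. A \emph{boundary network} stores a feature vector $\Theta(x,y)$ for each $(x,y)\in\Omega^2$, so that each channel is a matrix. Its inputs are the identity, the reversal $x\mapsto-x$, the diagonal indicators of each dimension and of the positively signed nodes, and the incidence matrix $\m J$. Here $\m J(x,y)=1$ if $\langle x,\partial y\rangle=1$, and $\m J(x,y)=0$ otherwise. The network has any number of layers of two kinds.
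\begin{itemize}
\item[(1)] A \emph{pair layer} applies an arbitrary function $\varphi$ as in
\begin{equation}\label{eq:pair}
\Theta'(x,y)=\varphi\Big(\Theta(x,y),\ \Theta(y,x),\ \{\!\{(\Theta(x,z),\Theta(z,y)):z\in\Omega\}\!\}\Big).
\end{equation}
\item[(2)] A \emph{spectral layer} appends $f(\m A)$, where $\m A$ is a symmetric channel and $f$ is an arbitrary real function acting on its eigenvalues.
\end{itemize}
The output is any function of the multiset of final features.

Equation~\eqref{eq:pair} is the folklore 2-WL update on the oriented Hasse diagram. It includes entrywise functions and matrix products. It therefore covers message passing and attention, with features stored on the diagonal, as well as subgraph layers on pairs of simplices and the layers of \citet{maron}. A matrix acting on cochains is stored as $\m A(\varepsilon\sigma,\varepsilon'\tau)=\varepsilon\varepsilon'\m A_{\sigma\tau}$, which respects products up to a factor of two. Boundary networks thus have access to all Hodge filters, spectral projectors and Betti numbers. In dimension two they also contain the CCNN.

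\begin{proposition}\label{prop:contain}
On two-dimensional complexes, boundary networks reproduce every CCNN-$\eta$ and CCNN-$\omega$ with constant node inputs and shared biases. They also compute the cup and cap products of any cochains that they have already computed.
\end{proposition}
\begin{proof}
The CCNN has node features $\theta$ and edge features $\chi$, and constant inputs give $\chi=0$ initially. Its terms of dimension greater than two vanish here. Its edge update uses $|\theta_s-\theta_m|$ or $\theta_s\theta_m$, which are symmetric functions of the features at the endpoints. Its node update uses the graph Laplacian and
\[
\sum_e\m O(r,e)\,f(\chi_e)\Big(\sum_{s\in e}\theta_s-2\theta_r\Big),
\]
where $\m O(r,e)$ indicates that $\{r\}\cup e$ is a triangle. The matrix $\m O$ is obtained from $\frac12|\m B_1||\m B_2||\m B_2|^\top$ by setting the entries with $r\in e$ to zero. All these steps are pair layers.

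For the second claim, let $\m F(e,e')$ indicate that $e=[i,j]$ and $e'=[j,k]$ for a triangle $\{i,j,k\}$. On oriented edges, $\m F(e,e')=(\m J\m J^\top)(e,e')\sum_v\m J(+v,e)\m J(-v,e')$, where $v$ runs over the nodes. For $1$-cochains, \eqref{eq:cup} reads
\[
(a\smile b)_\sigma=\frac16\sum_{e,e'}\m J(e,\sigma)\,a_e\,(\m F-\m F^\top)(e,e')\,b_{e'}\,\m J(e',\sigma),
\]
which is a diagonal entry of a matrix product. The corresponding cap product is obtained from the column sums of the entrywise product of $\operatorname{diag}(a)(\m F-\m F^\top)$ and $\m J\operatorname{diag}(z)\m J^\top$. The remaining cup products multiply a cochain by the average of a $0$-cochain over each simplex. These and their adjoints are message-passing steps.
\end{proof}

\section{Research question}
Proposition~\ref{prop:contain} shows that, in dimension two, multiplying feature vectors never leads outside the class of boundary networks. We therefore ask whether the cup and cap products can be used in a way that does, without storing larger tensors. A natural attempt is to multiply harmonic cochains. However, a harmonic space has no preferred basis, and a network that is invariant under relabelling cannot in general choose one. Following the treatment of graph eigenvectors by \citet{lim}, we represent the space by its projector. What we need is then a way to multiply projectors.

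\section{The benefits of multiplying kernels}
A \emph{$q$-kernel} is an $N_q\times N_q$ matrix. The positive semidefinite kernel $\sum_ja_ja_j^\top$ has range $\operatorname{span}\{a_j\}$, so kernels can encode subspaces of cochains.

\subsection{Cup product as a lifting operator for kernels}
The cup product of a $p$-kernel $\m A$ and a $q$-kernel $\m C$ is the $(p+q)$-kernel
\begin{equation}\label{eq:kcup}
(\m A\smile\m C)_{\sigma\sigma'}=\sum_{\phi,\psi,\phi',\psi'}
\mu^\sigma_{\phi\psi}\,\mu^{\sigma'}_{\phi'\psi'}\,\m A_{\phi\phi'}\m C_{\psi\psi'}.
\end{equation}
Substituting in \eqref{eq:kcup} gives
\begin{equation}\label{eq:gram}
\Big(\sum_ja_ja_j^\top\Big)\smile\Big(\sum_kc_kc_k^\top\Big)=\sum_{j,k}(a_j\smile c_k)(a_j\smile c_k)^\top.
\end{equation}
One product of kernels thus multiplies every element of one basis by every element of the other, without forming either basis. For a word $\p$ with sum $n$, we set
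\[
\m E_\p=(\cdots(\m P_{p_1}\smile\m P_{p_2})\smile\cdots)\smile\m P_{p_r},\qquad
\m Q_\p=\m P_n\m E_\p\m P_n.
\]

\begin{lemma}\label{lem:cup}
The kernel $\m Q_\p$ is positive semidefinite and has rank $\dim H^\p$.
\end{lemma}
\begin{proof}
Expand each projector in an orthonormal harmonic basis. By \eqref{eq:gram}, $\m E_\p=\sum_ww w^\top$, where $w$ runs over the iterated products of basis elements. These are cocycles whose classes span $H^\p$. The range of $\m Q_\p=\sum_w(\m P_nw)(\m P_nw)^\top$ is the span of their harmonic representatives.
\end{proof}

\subsection{Cap product as a lowering operator for kernels}
The cap product of a $p$-kernel $\m A$ and a $(p+q)$-kernel $\m Z$ is the $q$-kernel
\begin{equation}\label{eq:kcap}
(\m A\frown\m Z)_{\psi\psi'}=\sum_{\phi,\sigma,\phi',\sigma'}
\mu^\sigma_{\phi\psi}\,\mu^{\sigma'}_{\phi'\psi'}\,\m A_{\phi\phi'}\m Z_{\sigma\sigma'}.
\end{equation}
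It satisfies \eqref{eq:gram} with $\frown$ in place of $\smile$. We set $\m Q_{\p,q}=\m P_q(\m E_\p\frown\m P_{n+q})\m P_q$.

\begin{lemma}\label{lem:cap}
The kernel $\m Q_{\p,q}$ is positive semidefinite and has rank $\beta_q-\dim\Ann^q(\p)$.
\end{lemma}
\begin{proof}
Let $w$ be as above and let $z$ run over an orthonormal basis of $\ker\m L_{n+q}$. For harmonic $b$, \eqref{eq:cap} gives
\[
b^\top\m Q_{\p,q}b=\sum_{w,z}\langle z,w\smile b\rangle^2=\sum_w\|\m P_{n+q}(w\smile b)\|^2.
\]
This vanishes exactly when $[w][b]=0$ for all $w$. Moreover, $\m Q_{\p,q}$ is symmetric and vanishes on the orthogonal complement of $\ker\m L_q$.
\end{proof}

\section{Cup and Cap Kernel Network (CCKN) architecture}
A CCKN is a boundary network that may also apply \eqref{eq:kcup} and \eqref{eq:kcap} to the kernels stored in its channels. For our positive result a simple trainable form is enough. Let $\Theta_n^\ell$ be a list of $n$-kernels, starting from $\Theta_n^0=(\m I,\m L_n)$. The \emph{polynomial CCKN} is the recursion
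\begin{align}\label{eq:layer}
\Theta_n^{\ell+1}={}&\Theta_n^\ell\m W_{(1)}+(\Theta_n^\ell\m W_{(2)})(\Theta_n^\ell\m W_{(3)})
+\sum_{p+q=n}(\Theta_p^\ell\m W_{(4)})\smile(\Theta_q^\ell\m W_{(5)})\nonumber\\
&+\sum_{p=0}^{d-n}(\Theta_p^\ell\m W_{(6)})\frown(\Theta_{p+n}^\ell\m W_{(7)}).
\end{align}
The learnable matrices $\m W_{(j)}$ mix channels and may differ between layers, degrees and summands. Products are taken channel by channel, and the readout is a linear combination of traces.

For fixed $d$, a cup or cap product of kernels costs $O(N^2)$, because $\mu$ has $O(N)$ non-zero entries. A layer therefore needs $O(N^2)$ memory and $O(N^3)$ time per channel, as does a pair layer. A relabelling of the nodes or a change of reference orientations acts on cochains by signed permutation matrices that commute with \eqref{eq:cup}. These matrices conjugate every kernel in \eqref{eq:layer}, so the output is invariant.

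\begin{theorem}\label{thm:upper}
Fix a word $\p$ and a degree $q$.
\begin{itemize}
\item[(1)] A CCKN with $O(d)$ layers, some of them spectral, outputs $\dim H^\p$ and $\dim\Ann^q(\p)$ exactly on every complex of dimension at most $d$.
\item[(2)] Let $0<\gamma\le1$. There is a polynomial CCKN, with $O(1)$ channels per degree and depth $O(d\log N+\log(1/\gamma))$, that outputs both integers with error at most $1/4$. The same weights work for all complexes of dimension at most $d$ with at most $N$ simplices for which the non-zero eigenvalues of the Hodge Laplacians, of $\m Q_\p$ and of $\m Q_{\p,q}$ are at least $\gamma$.
\item[(3)] The eigenvalue condition always holds for some $\gamma=\gamma(N,d)$ with $\log(1/\gamma)=O(dN^2\log N)$.
\end{itemize}
Running these networks for all words with positive entries gives the cup-length.
\end{theorem}
\begin{proof}
For (1), spectral layers produce the projectors $\m P_j$. At most $d$ kernel products and two matrix products give each of $\m Q_\p$ and $\m Q_{\p,q}$. A spectral layer followed by a trace gives their ranks, and Lemmas~\ref{lem:cup} and~\ref{lem:cap} apply. Parts (2) and (3) replace the spectral layers by repeated squaring, and are proved in Appendix~\ref{app:depth}.
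\end{proof}

\section{Separation from boundary networks}
We now show that the products of kernels cannot be removed from Theorem~\ref{thm:upper}. Table~\ref{tab:main} summarises the comparison.

\begin{theorem}\label{thm:lower}
There are two-dimensional clique complexes $\K_+$ and $\K_-$, both with Betti numbers $(1,6,285)$, such that
\[
\dim H^{(1,1)}(\K_+)=9,\qquad\dim H^{(1,1)}(\K_-)=8,
\]
and every boundary network has the same output on both. In particular, they have the same Hodge spectra, and no CCNN as in Proposition~\ref{prop:contain} separates them. A CCKN that uses a single cup product of kernels does separate them.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Ability to compute the rank of $H^1\otimes H^1\to H^2$ on two-dimensional complexes, with unrestricted depth and width.}\label{tab:main}
\smallskip
\begin{tabular}{lcc}
\toprule
Architecture&Memory per channel&Computes the rank\\
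\midrule
Simplicial message passing&$O(N)$&no\\
CCNN-$\eta$, CCNN-$\omega$&$O(N)$&no\\
Pair layers with Hodge spectral projectors&$O(N^2)$&no\\
CCKN&$O(N^2)$&\textbf{yes}\\
\bottomrule
\end{tabular}
\end{table}

As in the construction of \citet{cfi}, we glue symmetric pieces with or without a twist. Our twist reverses the cyclic order of three loops. The cup product senses this order through a signed area, while the symmetries of the pieces hide it from pair layers.

\subsection{The two complexes}
Throughout, the indices $i,i',k,s$ lie in $\Z_3$. Let $g_0,g_1,g_2$ be the images of the standard generators in $\Z_4^3/\langle(1,1,1)\rangle$, so that $g_0+g_1+g_2=0$. The $4\times4$ triangulated torus $T$ has this group as its node set. It has a directed edge $x\to x+g_i$, of \emph{direction} $i$, for each $x$ and $i$. Its triangles are
\[
[x,\ x+g_i,\ x+g_i+g_{i+\delta}],\qquad\delta=\pm1,
\]
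oriented along their directed edges. There are $16$ triangles of each \emph{type} $\delta$. We build a complex $\U$ in three steps.
\begin{itemize}
\item[(1)] Take a node $o$ and six directed $4$-cycles that meet only at $o$: the \emph{left loops} $v_i$ and the \emph{right loops} $v_i'$.
\item[(2)] Take three copies $T_k$ of $T$. Join each of their nodes to $o$ by its own path of length two, called a \emph{spoke}. Give each edge of direction $i$ in $T_k$ the label $(i,i+k)$.
\item[(3)] For each torus edge $e=(x\to y)$ with label $(i,i')$, attach a disc $D_e$ along the following closed walk: the spoke from $o$ to $x$, the edge $e$, the spoke from $y$ to $o$, the loop $v'_{i'}$ backwards, and the loop $v_i$ backwards. If this walk visits the nodes $(w_j)_{j\in\Z_{13}}$, the disc has new nodes $n_j$ and $c$, and triangles
\[
\{w_j,w_{j+1},n_j\},\qquad\{w_{j+1},n_j,n_{j+1}\},\qquad\{n_j,n_{j+1},c\}.
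\]
\end{itemize}
To obtain $\K_\pm$, take three copies $\U_s$ and identify their nodes $o$. Then identify the loop $v_i'$ of $\U_s$ with the loop $v_{\pi_s(i)}$ of $\U_{s+1}$, respecting directions, where
\[
\pi_0=\pi_1=\mathrm{id},\qquad\pi_2(i)=\pm i.
\]

Both complexes are the clique complexes of their graphs. Indeed, three vectors among the $\pm g_i$ sum to zero only as $\pm(g_0+g_1+g_2)$. Before step (3), the only $3$-cliques are therefore the torus triangles. There is no $4$-clique, since a triangulated torus contains no boundary of a tetrahedron. The attaching walks never backtrack, so the neighbours of $n_j$ and of $c$ induce cycles of lengths $5$ and $13$. Hence step (3) creates no unfilled cliques.

\subsection{The cup products have different ranks}
\begin{lemma}\label{lem:rank}
The complexes $\K_\pm$ have the Betti numbers and the values of $\dim H^{(1,1)}$ stated in Theorem~\ref{thm:lower}.
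\end{lemma}
\begin{proof}
\emph{First cohomology.} Regard each disc as a single cell. The spokes, together with three edges of each loop, form a spanning tree, and we choose cocycles that vanish on it. The disc $D_e$ imposes $\alpha(e)=\alpha(v_i)+\alpha(v'_{i'})$, so a class $\alpha$ is determined by its values on the nine loops. Let $S_s$ be the sum of its values on the left loops of $\U_s$. Each torus triangle of $\U_s$ imposes $S_s+S_{s+1}=0$, and these three equations force $S_0=S_1=S_2=0$. Thus
\[
H^1=V_0\oplus V_1\oplus V_2,
\]
where $V_s$ is the plane of sum-zero vectors on the left loops of $\U_s$. In particular $\beta_1=6$.

\emph{The $2$-cycles.} Orient each disc along its attaching walk. For a torus triangle $\tau$, put $\hat\tau=\tau-\sum_{e\subset\tau}D_e$. Each torus edge lies on exactly one disc, so every $2$-cycle has the form $\sum c_\tau\hat\tau$. For $\tau$ in $\U_s$, the boundary of $\hat\tau$ is the sum of the six loops of $\U_s$. These three sums are linearly independent. The cycles are therefore exactly the combinations whose coefficients sum to zero within each $\U_s$. Hence $\beta_2=3(96-1)=285$.

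\emph{The products.} Fix cocycles $\alpha,\alpha'$ as above. Assign to each directed edge $e$ the vector $(\alpha(e),\alpha'(e))\in\R^2$, and write $u\wedge u'=\det(u,u')$. If the successive sides of a triangle carry $u,u',u''$, then $u+u'+u''=0$. By \eqref{eq:cup}, the value of $\alpha\smile\alpha'$ on this triangle is
\begin{equation}\label{eq:area}
\tfrac16(u\wedge u'+u'\wedge u''+u''\wedge u)=\tfrac12\,u\wedge u',
\end{equation}
its signed area. Both cocycles become exact when pulled back to a disc. The sum of \eqref{eq:area} over a disc is thus the signed area of the polygon traced by its boundary.

Let $a_i$ and $b_i$ be the total vectors of the loops $v_i$ and $v_i'$ of $\U_s$, so that $\sum a_i=\sum b_i=0$. Define the following bilinear forms in $(\alpha,\alpha')$:
\[
A_s=a_0\wedge a_1=a_1\wedge a_2=a_2\wedge a_0,\qquad C_{s,k}=\sum_ia_i\wedge b_{i+k}.
\]
Then $b_i\wedge b_{i+1}=\sgn(\pi_s)A_{s+1}$ and $\sum_kC_{s,k}=0$.

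A triangle $\tau$ of type $\delta$ in $T_k$ has sides $u_i=a_i+b_{i+k}$ and area $\frac\delta6\sum_iu_i\wedge u_{i+1}$. The disc on its edge of direction $i$ has sides $u_i,-b_{i+k},-a_i$ and area $-\frac12a_i\wedge b_{i+k}$. Consequently $2\langle\hat\tau,\alpha\smile\alpha'\rangle$ equals
\begin{equation}\label{eq:forms}
\Phi_{s,k,\delta}=\delta\Big(A_s+\sgn(\pi_s)A_{s+1}+\tfrac13(C_{s,k+1}-C_{s,k-1})\Big)+C_{s,k}.
\end{equation}

By duality, $\dim H^{(1,1)}$ is the dimension of the space of forms $\langle z,\alpha\smile\alpha'\rangle$ with $z$ a $2$-cycle. This space is spanned by the differences of forms \eqref{eq:forms} with the same $s$. For each $s$ the six forms sum to zero, so their differences span the same space as the forms themselves. Adding and subtracting the cases $\delta=\pm1$ shows that this space is spanned by the $C_{s,k}$ together with
\begin{equation}\label{eq:three}
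A_0+A_1,\qquad A_1+A_2,\qquad A_2\pm A_0.
\end{equation}

For fixed $s$, the forms $C_{s,k}$ pair $V_s$ with $V_{s+1}$ through the three cyclic shifts of a sum-zero plane. These shifts are the rotations by multiples of $2\pi/3$, so they span a space of dimension two. The form $A_s$ is non-zero and involves only $V_s$. These six contributions lie in distinct summands of
\[
\Lambda^2(H^1)^*=\bigoplus_s\Lambda^2V_s^*\ \oplus\ \bigoplus_sV_s^*\otimes V_{s+1}^*.
\]
The forms \eqref{eq:three} have rank three for the plus sign and rank two for the minus sign. The totals are $6+3=9$ and $6+2=8$.
\end{proof}

\subsection{Boundary networks cannot detect the twist}
For $\varepsilon=\pm1$ and $t,t'\in\Z_3$, define $h_{\varepsilon,t,t'}$ by
\[
v_i\mapsto v_{\varepsilon i+t},\qquad v_i'\mapsto v'_{\varepsilon i+t'},\qquad T_k\to T_{\varepsilon k+t'-t},
\]
where the last map is the linear map $g_i\mapsto g_{\varepsilon i+t}$. It sends the label $(i,i')$ to $(\varepsilon i+t,\varepsilon i'+t')$, so it extends over the spokes and discs to an automorphism of $\U$. A translation of a single torus extends in the same way and fixes all loops. Let $G$ be the group generated by these maps. It preserves the directions of torus edges and of loops. It is transitive on the nine pairs formed by a left loop and a right loop.

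\begin{lemma}\label{lem:sym}
For every oriented simplex $x$ of $\U$, the stabiliser $G_x$ permutes the left loops non-trivially, and also permutes the right loops non-trivially. If $x$ contains a loop node other than $o$, then $G_x$ fixes that loop.
\end{lemma}
\begin{proof}
The node $o$ is fixed by all of $G$. A simplex on $v_i$ is fixed by $h_{-1,2i,0}$, and a simplex on $v_i'$ is fixed by $h_{-1,0,2i}$. A torus node and its spoke are fixed by $h_{1,1,1}$ followed by a suitable translation. The map $h_{1,\delta,\delta}$, followed by a suitable translation, permutes the nodes of a given triangle of type $\delta$ cyclically, and so preserves its orientation. Finally, a torus edge $e$ with label $(i,i')$ is fixed pointwise by $h_{-1,2i,2i'}$ followed by a suitable translation. This map also fixes $D_e$ pointwise. These cases cover all simplices, and each listed map acts non-trivially on both sets of loops.

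A simplex containing a loop node other than $o$ either lies on that loop or contains an interior node of a unique disc $D_e$. In the second case its stabiliser preserves $e$ and hence the label of $e$. In both cases it fixes the loop.
\end{proof}

A non-trivial permutation group on three points is either transitive, or fixes one point and swaps the other two. We write $\lambda(x)$ for the index of the left loop fixed by $G_x$, and put $\lambda(x)=*$ if there is none. We define $\rho(x)$ in the same way for the right loops. Both functions are $G$-equivariant.

Partition the oriented simplices of $\K_\pm$ into three \emph{blocks}. The block $\Omega_s$ consists of those in $\U_s$ that do not lie on its right loops, and $\pm o$ are placed in $\Omega_0$. The group $G$ acts on each block. We colour the pairs $(x,y)$ by the same rule in both complexes.
\begin{itemize}
\item[(1)] If $x,y\in\Omega_s$, the colour records $s$ and the $G$-orbit of the pair $(x,y)$.
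\item[(2)] If $x\in\Omega_s$ and $y\in\Omega_{s+1}$, the colour records $s$, the orbit of $x$, the orbit of $y$, and whether $x$ and $y$ \emph{match}. They match if $\rho(x)\neq*$ and $\pi_s(\rho(x))=\lambda(y)$. The pair $(y,x)$ receives the same data, marked as reversed.
\end{itemize}

\begin{lemma}\label{lem:count}
For any colours $c',c''$, the number of $z$ such that $(x,z)$ has colour $c'$ and $(z,y)$ has colour $c''$ depends only on the colour of $(x,y)$, and is the same in $\K_+$ and $\K_-$. Every colour occurs equally often in the two complexes.
\end{lemma}
\begin{proof}
We may assume that the three colours prescribe consistent blocks and orbits for $x,y,z$, since otherwise the number is zero. Let $O$ be the orbit prescribed for $z$. On $O$, each of $\lambda$ and $\rho$ is either identically $*$ or uniformly distributed on $\Z_3$. They are also independent, because $G$ is transitive on pairs of loops. Up to exchanging $x$ with $y$ and left with right, there are four cases.

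\emph{All three lie in one block.} The count is a $G$-invariant function of $(x,y)$ and does not involve the gluing.

\emph{$x,y\in\Omega_s$ and $z\in\Omega_{s+1}$.} The colours prescribe whether $z$ matches $x$ and whether it matches $y$. The fraction of $O$ satisfying these conditions depends only on $O$, on which of $\rho(x),\rho(y)$ equal $*$, and on whether $\rho(x)=\rho(y)$. These data are determined by the colours.

\emph{$x,z\in\Omega_s$ and $y\in\Omega_{s+1}$.} The colour $c'$ confines $z$ to a $G_x$-orbit $O_x$, with $O_{hx}=hO_x$ for $h\in G$. In particular $|O_x|$ depends only on $c'$. If $\lambda(y)=*$, no $z$ matches $y$. Otherwise, put $j=\pi_s^{-1}(\lambda(y))$. The number of matching $z$ is
\[
\#\{z\in O_x:\rho(z)=j\},
\]
a $G$-invariant function of $(x,j)$. By Lemma~\ref{lem:sym}, $G_x$ is transitive on the right indices different from $\rho(x)$. Hence the orbit of $(x,j)$ is determined by the orbit of $x$ and by whether $j=\rho(x)$. The colour of $(x,y)$ records both. The non-matching $z$ are counted by subtraction.

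\emph{$x\in\Omega_s$, $y\in\Omega_{s+1}$ and $z\in\Omega_{s+2}$.} There is one condition on $\lambda(z)$ and one on $\rho(z)$. Each holds on a fraction $0$, $1/3$, $2/3$ or $1$ of $O$, determined by $c'$ and $c''$. By independence the two fractions multiply.

None of these counts depends on the maps $\pi_s$. Finally, take $x=y$ and let $c''$ be the colour of the transposes of the pairs of colour $c'$. This gives the number of pairs of colour $c'$ that start at $x$. The orbits have the same sizes in both complexes, which proves the last claim.
\end{proof}

In standard terminology, the two colourings are algebraically isomorphic coherent configurations \citep{higman}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show by induction that every channel of a boundary network is a function of the colour, and is the same function in both complexes.

Among the inputs, only incidences between different blocks need attention. An incidence with $\pm o$ depends only on the orbit of the other simplex. In any other such incidence, some $x\in\Omega_s$ has a face $y\in\Omega_{s+1}$ on a shared loop, and by Lemma~\ref{lem:sym} the two match. Conversely, suppose that $y$ lies on a shared loop and matches $x$. Then $y$ lies on $v'_{\rho(x)}$, with position and orientation given by its orbit. Whether it is incident to $x$ then depends only on the orbit of $x$. So $\m J$ has the required property.

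Pair layers preserve the property by Lemma~\ref{lem:count}. The same lemma shows that the indicator matrices of the colours span an algebra in each complex, and that matching the colours gives a unital isomorphism between the two algebras. Corresponding symmetric channels $\m A_\pm$ therefore have the same minimal polynomial. A single polynomial $P$ agrees with $f$ on their common set of eigenvalues, so $f(\m A_\pm)=P(\m A_\pm)$. Hence spectral layers preserve the property too.

Each colour occurs equally often in both complexes, so the outputs agree. Applying this to the traces of the powers of $\m L_q$ gives equal spectra, and Proposition~\ref{prop:contain} covers the CCNN. By Lemmas~\ref{lem:cup} and~\ref{lem:rank}, the kernel $\m P_2(\m P_1\smile\m P_1)\m P_2$ has rank $9$ on $\K_+$ and rank $8$ on $\K_-$.
\end{proof}

Both ranks in Theorem~\ref{thm:lower} are positive, and in dimension two this is unavoidable. Appendix~\ref{app:zero} shows that a boundary network can decide whether the rank is zero.

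\section{Conclusions}
Applied to kernels, the cup and cap products give an advantage that no number of boundary-based pair layers can recover. The CCKN computes product dimensions, annihilator dimensions and the cup-length in every dimension, without choosing a basis or ordering the nodes. The advantage already appears for clique liftings of graphs.

The price is quadratic memory, which the CCKN shares with other networks on pairs but which exceeds that of the CCNN. Our guarantees assume exact arithmetic and real coefficients, and do not show that training finds the required weights. The lower bound does not cover randomised networks or higher levels of the WL hierarchy. We leave open whether boundary networks determine the cup-length in dimensions above two.

\appendix
\section{Depth of the polynomial network}\label{app:depth}
\begin{proof}[Proof of Theorem~\ref{thm:upper}(2)]
Both kernel products have the form $\m M(\m A\otimes\m C)\m M^\top$, where the matrix $\m M$ is a rearrangement of $\mu$. Its squared Frobenius norm is at most $N$. In operator norm we therefore have
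\begin{equation}\label{eq:norm}
\|\m A\smile\m C\|\le N\|\m A\|\|\m C\|,\qquad\|\m A\frown\m C\|\le N\|\m A\|\|\m C\|.
\end{equation}
Put $\kappa=(d+1)N$, so that $\|\m L_j\|\le\tr\m L_j\le\kappa$. With $t$ squarings the network computes $\tilde{\m P}_j=(\m I-\m L_j/\kappa)^{2^t}$. This is a positive semidefinite contraction, and
\[
\|\tilde{\m P}_j-\m P_j\|\le\xi:=\exp(-2^t\gamma/\kappa).
\]

Let $r$ be the length of $\p$, and let $\m Q$ be one of $\m Q_\p$, $\m Q_{\p,q}$ and $\m P_q$. Form $\tilde{\m Q}$ by replacing each projector in $\m Q$ with its approximation. The expression is multilinear in at most $r+3$ projectors and contains at most $r$ kernel products. By \eqref{eq:gram} and \eqref{eq:norm}, both $\m Q/N^r$ and $\tilde{\m Q}/N^r$ are positive semidefinite contractions. Replacing one projector at a time shows that they differ by at most $(r+3)\xi$.

With $u$ further squarings and $m=2^u$, the network computes
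\[
R=\tr\big[\m I-(\m I-\tilde{\m Q}/N^r)^m\big].
\]
Contractions satisfy $\|\m X^m-\m Y^m\|\le m\|\m X-\m Y\|$. Hence
\[
|R-\rank\m Q|\le N\exp(-m\gamma/N^r)+Nm(r+3)\xi.
\]
Choose the least $u$, and then the least $t$, such that
\[
2^u\ge N^r\gamma^{-1}\ln(16N),\qquad2^t\ge\kappa\gamma^{-1}\ln\big(16Nm(r+3)\big).
\]
Each rank is then obtained within $1/8$. By Lemmas~\ref{lem:cup} and~\ref{lem:cap}, both required dimensions are obtained within $1/4$. The depth is $t+u+r+O(1)=O(d\log N+\log(1/\gamma))$. Each degree stores only the identity, $\tilde{\m P}_j$ and a bounded number of working kernels. The only weights needed are $0$, $\pm1$, $-1/\kappa$ and $-N^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(3)]
The product of the non-zero eigenvalues of a positive semidefinite integer matrix is a positive integer, since up to sign it is a coefficient of the characteristic polynomial. If the matrix has size at most $N$ and norm at most $\Lambda\ge1$, each non-zero eigenvalue is therefore at least $\Lambda^{-N}$. For $\m L_j$ this gives the bound $\kappa^{-N}$.

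Let $\Delta_j\le\kappa^N$ be the product of the non-zero eigenvalues $\nu$ of $\m L_j$, with multiplicity. Then $\Delta_j\m P_j=\prod_\nu(\nu\m I-\m L_j)$ is a polynomial in $\m L_j$ with integer coefficients. Also, $(d+1)!\,\mu$ is integral. Thus $\Delta\m Q$ is an integer matrix for some positive integer
\[
\Delta\le\kappa^{N(r+3)}\big((d+1)!\big)^{2r},\qquad\text{so that}\quad\log\Delta=O(dN\log N).
\]
Since $\|\Delta\m Q\|\le\Delta N^r$, every non-zero eigenvalue of $\m Q$ is at least $\Delta^{-1}(\Delta N^r)^{-N}\ge\exp(-O(dN^2\log N))$.
\end{proof}

\section{The case of rank zero}\label{app:zero}
\begin{proposition}
On two-dimensional complexes, a boundary network computes $\tr\m Q_{(1,1)}$ and hence decides whether $H^{(1,1)}=0$.
\end{proposition}
\begin{proof}
Write $\m P=\m P_1$, extended by signs to oriented edges, and $\m E=\m P\smile\m P$. Since $\m P_2=\m I-\m B_2^\top(\m B_2\m B_2^\top)^+\m B_2$, where $+$ denotes the pseudoinverse, we have
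\[
\tr\m Q_{(1,1)}=\tr\m E-\tr\big[(\m B_2\m B_2^\top)^+\,\m B_2\m E\m B_2^\top\big].
\]
Let $\m F$ be the matrix from the proof of Proposition~\ref{prop:contain}. For cocycles $a,b$, \eqref{eq:area} gives
\[
(\m B_2(a\smile b))_e=\tfrac12\big(a_e(\m Fb)_e-(\m Fa)_eb_e\big).
\]
Let $a$ and $b$ run over an orthonormal harmonic basis, and write $\circ$ for the entrywise product. Equations \eqref{eq:gram} and \eqref{eq:area} yield
\begin{align*}
\m B_2\m E\m B_2^\top&=\tfrac12\big[\m P\circ(\m F\m P\m F^\top)-(\m P\m F^\top)\circ(\m F\m P)\big],\\
\tr\m E&=\tfrac1{12}\sum_{e,e'}\m F(e,e')\big(\m P_{ee}\m P_{e'e'}-\m P_{ee'}^2\big),
\end{align*}
where the second line counts each triangle six times. All the terms can be computed by pair layers and spectral layers. By Lemma~\ref{lem:cup}, $\tr\m Q_{(1,1)}$ vanishes exactly when $H^{(1,1)}=0$.
\end{proof}

\end{document}
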